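# Newton Steps without Extra-Gradients for Composite Variational Inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** High-order methods for monotone variational inequalities combine a regularized Taylor step with a correction, such as an extra-gradient or a projection onto a cut. We determine when the regularized Newton Method can work without it. For convex minimization, the Cubic Newton Method with a sufficiently large regularization constant stays within a constant multiple of the initial distance $R$ from a solution. Its iterates converge, and its rate is $O(R^3/k^2)$, with no assumption on the level sets. For convex-concave saddle-point problems, the same uncorrected method converges globally: its last reduced gradient is $O(R^2/k^{1-\eta})$, where $\eta\to0$ as the regularization constant grows. For general monotone operators, convergence fails. For every order and every regularization constant, the uncorrected method cycles on a smooth strongly monotone equation in the plane. The positive results rest on inequalities that bound the error of the Newton model by the monotonicity of the operator along the step.

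## 1. Motivation

Consider the Composite Variational Inequality
$$\text{Find } x^*:\quad 0\in V(x^*)+\partial\psi(x^*),\tag{1.1}$$
where $V:\mathbb R^n\to\mathbb R^n$ is smooth and monotone, and $\psi$ is a proper closed convex function. Let $\mathcal T^V_{x,p}$ be the Taylor polynomial of $V$ of degree $p$ at $x$. The simplest scheme of order $p$ for (1.1) is the *Basic Method*, started at $x_0\in\operatorname{dom}\psi$:
$$\boxed{\;0\in \mathcal T^V_{x_k,p}(x_{k+1})+M\|x_{k+1}-x_k\|^p(x_{k+1}-x_k)+\partial\psi(x_{k+1}),\quad k\ge0.\;}\tag{1.2}$$
For $p=0$ this is the Gradient Method, and for $p=1$ it is the regularized Newton Method. If $V=\nabla f$, we obtain the Cubic Newton Method [16] for $p=1$ and the tensor methods [14] for $p\ge2$.

The Gradient Method diverges on bilinear games, and Korpelevich [9] repaired it by a second step. This design was carried over to higher orders [1, 10, 13, 19]. The optimistic methods [7], the reduced-gradient methods [15], and the recent optimal anchored methods [8, 21, 22] all modify (1.2) in some way.

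However, the bilinear example says nothing about $p\ge1$. For an affine operator, (1.2) is then an exact proximal-point iteration, and it converges. To the best of our knowledge, it has remained unknown whether (1.2) converges on nonlinear monotone problems, or even on convex-concave ones.

Nesterov [15] pointed out a related gap in minimization. The known $O(k^{-2})$ bound for the Cubic Newton Method contains the radius $D_0$ of the initial level set instead of the distance $R=\|x_0-x^*\|$. He gave an example with $R=\sqrt n$ and $D_0\ge 2^n-1$. If the solution set is unbounded, then $D_0=\infty$. Obtaining bounds in terms of $R$, the *hot-start* property, was one of his reasons for introducing a correction step.

We show that the answer depends on the structure of the operator. Let $L$ be the Lipschitz constant of the Jacobian $DV$.

- **Minimization.** For $M\ge4L$, the Cubic Newton Method has the hot-start property and its iterates converge (Theorem 1 and Corollary 1). For higher orders, hot start holds at the price of a logarithmic factor (Theorem 2).
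- **Saddle-point problems.** If $M/L$ exceeds an absolute constant, method (1.2) with $p=1$ converges in the last iterate (Theorem 3).
- **General monotone operators.** For any $p\ge1$ and any $M$, method (1.2) can cycle, even under strong monotonicity (Theorem 4).

## 2. Error of the Newton model

In this section, $DV$ is $L$-Lipschitz on $\mathbb R^n$ with $L>0$. Denote
$$e(x,s)=V(x+s)-V(x)-DV(x)s,\qquad \Delta(x,s)=\langle V(x+s)-V(x),s\rangle .$$
From $e(x,s)=\int_0^1[DV(x+ts)-DV(x)]s\,dt$ and $D_se(x,s)=DV(x+s)-DV(x)$, we get
$$\|e(x,s)\|\le \tfrac L2\|s\|^2,\tag{2.1}$$
$$\|e(x,s)-e(x',s')\|\le 2L\|s\|\,\|x-x'\|+L\max\{\|s\|,\|s'\|\}\,\|s-s'\|.\tag{2.2}$$

The usual analysis relies on (2.1), which allows an error of the same relative size at every step. We show that for potential and saddle operators, a large error forces a large value of $\Delta(x,s)$. For a function $f$, put
$$B(x,s)=f(x+s)-f(x)-\langle\nabla f(x),s\rangle .$$

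**Lemma 1.** *Let $\nabla^2f$ be $L$-Lipschitz. Fix $s$, and assume that $B(\cdot,s)$ does not change sign on $\mathbb R^n$. Then*
$$\|\nabla f(x+s)-\nabla f(x)-\nabla^2f(x)s\|^2\le 4L\|s\|\,|B(x,s)|.\tag{2.3}$$
*In particular, if $f$ is convex and $V=\nabla f$, then $\|e(x,s)\|^2\le4L\|s\|\,\Delta(x,s)$.*

**Proof.** The vector on the left of (2.3) is the gradient of $B(\cdot,s)$ at $x$. By (2.2), this gradient is Lipschitz with constant $2L\|s\|$. A nonnegative function $\phi$ with $\Lambda$-Lipschitz gradient satisfies $\|\nabla\phi\|^2\le2\Lambda\phi$, as one sees by taking a gradient step (Glaeser's inequality [5]). Apply this to $|B(\cdot,s)|$. For convex $f$, we have $0\le B(x,s)\le\Delta(x,s)$. □

We call $V$ a *saddle operator* if $V=\Sigma\nabla f$, where $\Sigma=\operatorname{diag}(I,-I)$ and $f$ is convex in the first block of variables and concave in the second, on the whole space.

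**Lemma 2.** *For a saddle operator and all $x,s,h$,*
$$|\langle e(x,s),h\rangle|\le10\sqrt{\Delta(x,s)\,Q(h)},\qquad Q(h)=\langle DV(x)h,h\rangle+L\|s\|\,\|h\|^2 .\tag{2.4}$$

**Proof.** Let $r=\|s\|$. If $\Delta(x,s)\ge Lr^3$, then (2.4) follows from (2.1). Otherwise, it suffices to prove (2.4) with $\Delta(x,s)$ replaced by an arbitrary $\delta\in(\Delta(x,s),Lr^3]$.

Write $s=a+b$, with $a$ in the first block and $b$ in the second. The identity behind the monotonicity of saddle operators [17] reads
$$\Delta(x,s)=B(x,a)+B(x+s,-a)-B(x,b)-B(x+s,-b).$$
Each of the four signed terms is nonnegative, and hence at most $\delta$. Further,
$$\Sigma e(x,s)=\Sigma e(x,a)+\Sigma e(x,b)+\mu,\qquad \mu=\nabla f(x+s)-\nabla f(x+a)-\nabla f(x+b)+\nabla f(x).$$
By Lemma 1, each of the first two vectors has norm at most $2\sqrt{Lr\delta}$.

To estimate $\mu$, take $h\ne0$ in the first block. Let $(y,c)$ be either $(x,a)$ or $(x+s,-a)$. By convexity in this block,
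$$0\le B(y,c+th)=B(y,c)+t\langle\nabla f(y+c)-\nabla f(y),h\rangle+B(y+c,th).$$
Choose $|t|=\sqrt{\delta/Q(h)}$. Then $\|th\|\le r$, and also $\|y+c-x\|\le r$. Therefore
$$B(y+c,th)\le\tfrac{t^2}2\big(\langle\nabla^2f(x)h,h\rangle+2Lr\|h\|^2\big)\le\delta .$$
Using both signs of $t$, we obtain $|\langle\nabla f(y+c)-\nabla f(y),h\rangle|\le2\sqrt{\delta Q(h)}$. Up to sign, $\mu$ is the sum of these two increments of the gradient. Thus $|\langle\mu,h\rangle|\le4\sqrt{\delta Q(h)}$.

The second block is treated in the same way, with $-f$ and $b$. The form $Q$ is additive over the blocks and satisfies $Q(\Sigma h)=Q(h)$. Hence (2.4) holds with the constant $4+4\sqrt2<10$. □

Section 3 collects the notation and two standard estimates. Sections 4 and 5 apply Lemmas 1 and 2 to minimization and to saddle-point problems. Section 6 constructs the cycles, and Section 7 compares the results with earlier work.

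## 3. Notations and generalities

All norms are Euclidean or induced by the Euclidean norm. For the method of order $p\ge1$, we assume that $D^pV$ is $L$-Lipschitz on $\mathbb R^n$ and that $M\ge L/p!$. Then the subproblem (1.2) is monotone. More precisely, the Jacobian of its single-valued part at a point $y$ dominates $DV(y)$ as a quadratic form [15, proof of Theorem 4]. Denote
$$s_k=x_{k+1}-x_k,\quad r_k=\|s_k\|,\quad\lambda_k=Mr_k^p,\quad e_k=V(x_{k+1})-\mathcal T^V_{x_k,p}(x_{k+1}),\quad\theta=\frac{L}{(p+1)!\,M}\le\frac12 .$$
Following [15], we define the *reduced gradient* $g_{k+1}$. It satisfies
$$g_{k+1}\stackrel{\rm def}=e_k-\lambda_ks_k\in(V+\partial\psi)(x_{k+1}),\qquad\|e_k\|\le\theta\lambda_kr_k.\tag{3.1}$$
If $r_k=0$, then $x_k$ solves (1.1). So we assume that $r_k>0$ for all steps under consideration.

In the rest of this section and in Section 4, $V=\nabla f$ with $f$ convex, and $F=f+\psi$. Put $\gamma_k=\|g_k\|$ and $a_k=\|e_k\|/\lambda_k\le\theta r_k$. For a comparison point $z\in\operatorname{dom}\psi$, put $d_k=\|x_k-z\|$.

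**Lemma 3.** *Any step satisfying (3.1) with some $\lambda_k>0$ obeys*
$$(1-\theta)\lambda_kr_k\le\gamma_{k+1}\le(1+\theta)\lambda_kr_k,\qquad F(x_k)-F(x_{k+1})\ge(1-\theta)\lambda_kr_k^2.\tag{3.2}$$
*If $F(z)\le F(x_{k+1})$, then*
$$d_{k+1}^2+r_k^2\le d_k^2+2a_kd_{k+1}.\tag{3.3}$$
*In particular, $d_{k+1}\le d_k+a_k$ and $d_{k+1}\le d_k/\sqrt{1-\theta^2}$.*

**Proof.** Relations (3.2) follow from (3.1) and $F(x_k)-F(x_{k+1})\ge-\langle g_{k+1},s_k\rangle$. Next,
$$d_k^2=d_{k+1}^2+r_k^2+\tfrac2{\lambda_k}\langle g_{k+1}-e_k,x_{k+1}-z\rangle ,$$
and $\langle g_{k+1},x_{k+1}-z\rangle\ge0$. This gives (3.3). For the last two bounds, complete the square and use $a_k\le\theta r_k$. □

The next estimate is the classical one [14, 16], stated in terms of the actual trajectory.

**Lemma 4.** *If method (1.2) satisfies $d_i\le D$ for all $i<k$, then*
$$F(x_k)-F(z)\le(1+\theta)(p+2)^{p+1}MD^{p+2}/k^{p+1}.$$

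**Proof.** The point $x_{i+1}$ minimizes the regularized Taylor model, which is an upper bound for $F$. Hence
$$F(x_{i+1})\le F(y)+\tfrac{(1+\theta)M}{p+2}\|y-x_i\|^{p+2}\quad\text{for all }y.\tag{3.4}$$
Take $y=x_i+\alpha_i(z-x_i)$ with $\alpha_i=\frac{p+2}{i+p+2}$, and let $A_i=i(i+1)\cdots(i+p+1)$. Then $A_{i+1}(1-\alpha_i)=A_i$ and $A_{i+1}\alpha_i^{p+2}\le(p+2)^{p+2}$. Subtract $F(z)$ in (3.4), multiply by $A_{i+1}$, use convexity, and sum over $i<k$. □

## 4. Rates of convergence for Composite Minimization

For $p=1$, we allow any regularization at least as strong as the cubic one:
$$\boxed{\;0\in\nabla f(x_k)+\big(\nabla^2f(x_k)+\lambda_kI\big)s_k+\partial\psi(x_{k+1}),\qquad\lambda_k\ge Mr_k.\;}\tag{4.1}$$
Relation (3.1) remains valid, with $\theta=L/(2M)$.

**Theorem 1.** *Let $M\ge4L$. Then method (4.1) has the following properties.*

1. *The norms $\|g_k\|$, $k\ge1$, do not increase.*
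2. *If $F(z)\le F(x_K)$, then*
$$\|x_k-z\|\le\Big(1+\frac{18L}M\Big)^2\|x_0-z\|,\qquad 0\le k\le K.\tag{4.2}$$
3. *For each minimizer $z$ of $F$, the sequence $\|x_k-z\|$ converges.*

**Proof.** Here $\theta\le\frac18$. For $k\ge1$, let $w=g_{k+1}-g_k$. By monotonicity of $\partial\psi$ and Lemma 1, $\langle w,s_k\rangle\ge\|e_k\|^2/(4Lr_k)$. Therefore
$$\gamma_k^2-\gamma_{k+1}^2=\|w-e_k\|^2-\|e_k\|^2+2\lambda_k\langle w,s_k\rangle\ge\Big(\frac1{4\theta}-1\Big)\|e_k\|^2\ge\frac{\|e_k\|^2}{8\theta}.\tag{4.3}$$
This proves item 1.

By (3.2), the values $F(x_k)$ decrease, so (3.3) holds for all $k<K$. If $\lambda_k\ge Ld_{k+1}$, then $2a_kd_{k+1}\le r_k^2$ by (2.1), and so $d_{k+1}\le d_k$. Let $j<K$ be the first index with $\lambda_j<Ld_{j+1}$. If there is none, (4.2) is proved. Denote
$$d=d_{j+1}\le\frac{d_0}{\sqrt{1-\theta^2}},\qquad D=\max_{j<k\le K}d_k,\qquad\rho_k=\sqrt{\gamma_k/M},\qquad\bar\rho=\rho_{j+1}.$$
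Since $r_j\le\lambda_j/M<2\theta d$, relations (3.2) and item 1 give
$$\bar\rho\le2.13\,\theta d,\qquad r_k\le1.07\rho_{k+1}\le0.29\,d\quad(k>j).\tag{4.4}$$
We now estimate two sums, both taken over $j<k<K$.

Let $\varepsilon_k=\|e_k\|/\gamma_{k+1}\le\frac87\theta$, and $t_k=\varepsilon_k^2/(8\theta)\le\frac1{49}$. By (4.3),
$$\sqrt{\rho_k}\ge(1+t_k)^{1/8}\sqrt{\rho_{k+1}}\ge(1+t_k/8.2)\sqrt{\rho_{k+1}} .$$
Summing up, we get
$$\sum\varepsilon_k^2\sqrt{\rho_{k+1}}\le66\,\theta\sqrt{\bar\rho}.\tag{4.5}$$

Next, let $S_k=\sum_{i=k}^{K-1}\rho_{i+1}^2r_i$. By (3.2), $F(x_i)-F(x_{i+1})\ge\frac79M\rho_{i+1}^2r_i$. Also $F(x_{k+1})-F(x_K)\le F(x_{k+1})-F(z)\le\gamma_{k+1}D$. Hence
$$S_k\le\rho_{k+1}^2\big(r_k+\tfrac97D\big)\le1.6\,D\rho_{k+1}^2 .$$
It follows that
$$r_k\sqrt{\rho_{k+1}}=(S_k-S_{k+1})\rho_{k+1}^{-3/2}\le(1.6D)^{3/4}\,\frac{S_k-S_{k+1}}{S_k^{3/4}}\le4(1.6D)^{3/4}\big(S_k^{1/4}-S_{k+1}^{1/4}\big),$$
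and therefore
$$\sum r_k\sqrt{\rho_{k+1}}\le6.4\,D\sqrt{\bar\rho}.\tag{4.6}$$

By (3.2), $a_k\le\frac98\varepsilon_kr_k$. The Cauchy–Schwarz inequality and (4.4)–(4.6) now yield
$$\sum a_k\le\tfrac98\big(66\,\theta\cdot1.07\cdot6.4\,D\bar\rho\big)^{1/2}\le35\,\theta\sqrt{dD}.\tag{4.7}$$
Thus $D\le d+35\theta\sqrt{dD}$. Consequently, $D\le(1+35\theta)^2d\le(1+36\theta)^2d_0$, which is (4.2).

If $z$ is a minimizer, then $K$ is arbitrary. Either $d_k$ never increases, or $\sum_ka_k<\infty$ by (4.7). Since $d_{k+1}\le d_k+a_k$, item 3 follows in both cases. □

**Corollary 1.** *Consider the Cubic Newton Method, $\lambda_k=Mr_k$, with $M\ge4L$. For any $z\in\operatorname{dom}\psi$, put $\hat R=(1+18L/M)^2\|x_0-z\|$. Then*
$$F(x_k)-F(z)\le\frac{11M\hat R^3}{k^2},\qquad k\ge1.$$
*If $z$ is a minimizer, then $\|g_{2k}\|\le7M\hat R^2/k^2$, and the points $x_k$ converge to a minimizer.*

**Proof.** The first bound is trivial if $F(x_k)<F(z)$. Otherwise it follows from (4.2) and Lemma 4.

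By (3.2), $F(x_i)-F(x_{i+1})\ge0.73\,\gamma_{i+1}^{3/2}/\sqrt M$. Sum this over $k\le i<2k$ and use item 1 of Theorem 1 to obtain the second bound.

Finally, the sequence $\{x_k\}$ is bounded and its limit points are minimizers. Apply item 3 to one of them. □

Theorem 1 also covers the gradient regularization $\lambda_k=\sqrt{M\|g_k\|}$ of [4, 11], started with some $g_0\in\partial F(x_0)$. Indeed, (4.1) and monotonicity imply $\lambda_kr_k\le\|g_k\|$, so that $\lambda_k\ge Mr_k$.

For higher orders, Lemma 3 alone gives a slightly weaker conclusion.

**Theorem 2.** *For any $p\ge1$ and $z\in\operatorname{dom}\psi$, method (1.2) satisfies*
$$F(x_k)-F(z)\le C_p\,M\|x_0-z\|^{p+2}\,k^{-\frac{p+1}{1+6(p+2)\theta}},$$
*where $C_p$ depends only on $p$. In particular, $k$ steps with $M=L\ln(k+2)$ give the error $O\big(L\|x_0-z\|^{p+2}\ln(k+2)/k^{p+1}\big)$.*

**Proof.** Let $\delta_i=F(x_i)-F(z)$, and assume that $\delta_k>0$. For $i<k$, put $u=r_i/d_{i+1}$. Since $\delta_{i+1}\le\gamma_{i+1}d_{i+1}$, relations (3.2) and (3.3) give
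$$\delta_i\ge(1+u/3)\,\delta_{i+1},\qquad d_i^2\ge(1-2\theta u+u^2)\,d_{i+1}^2 .$$
If $u\ge2\theta$, then $d_{i+1}\le d_i$. Otherwise $u<1$, and
$$\ln\frac{d_{i+1}}{d_i}\le\frac{\theta u}{1-\theta^2}\le\frac43\theta u\le6\theta\ln\frac{\delta_i}{\delta_{i+1}} .$$
Thus the product $d_i\delta_i^{6\theta}$ does not increase.

By (3.4), $\delta_1\le Md_0^{p+2}$. Also $d_1\le2d_0$. Writing $\delta_k=\omega Md_0^{p+2}$, we get $d_i\le2d_0\,\omega^{-6\theta}$ for all $i\le k$. Lemma 4 then gives $\omega^{1+6(p+2)\theta}\le C_pk^{-(p+1)}$ with some $C_p\ge1$. □

## 5. Newton Method for saddle-point problems

**Theorem 3.** *There are absolute constants $C_0$ and $C_1$ with the following property. Let $V$ be a saddle operator with $L$-Lipschitz Jacobian, let $x^*$ solve (1.1), and let $M\ge C_0L$. Then method (1.2) with $p=1$ satisfies, for every $k\ge1$,*
$$\|g_k\|\le\frac{C_1M\|x_0-x^*\|^2}{k^{1-\eta}},\qquad\eta=C_1\Big(\frac LM\Big)^{1/10}\le\frac12.\tag{5.1}$$

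In particular, the iterates converge to $x^*$ from any starting point if $V$ is also strongly monotone.

Lemma 2 permits large errors in directions where $\langle DV(x)h,h\rangle$ is large, so (4.3) is no longer available. We absorb these errors by a small shift of each iterate. Then we apply monotonicity to shifted points that are many steps apart. All the auxiliary objects are used only in the proof.

Dividing $V$ and $\psi$ by $M$, we may assume that $M=1$, so that $\lambda_k=r_k$. Put
$$m=\lfloor L^{-1/5}\rfloor,\qquad\tau=m^{-3/2},\qquad\kappa=m^{-3},\qquad\bar\varepsilon=m^{-7/2}\ge L/\tau .$$
In this section, $C$, $O(\cdot)$ and $\lesssim$ involve only absolute constants. By the choice of $C_0$, we may take $m$ larger than any absolute constant.

The operator $\mathcal A=V+\partial\psi$ is maximal monotone. Hence there is a unique point $y_k$ such that
$$u_k\stackrel{\rm def}=-r_k(s_k-\tau v_k)\in\mathcal A(y_k),\qquad v_k\stackrel{\rm def}=x_{k+1}-y_k.\tag{5.2}$$
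Since $g_{k+1}-u_k=e_k-\tau r_kv_k$, monotonicity of $\partial\psi$ gives
$$\langle e_k,v_k\rangle\ge\tau r_k\|v_k\|^2+\langle V(x_{k+1})-V(y_k),v_k\rangle.\tag{5.3}$$
Denote $\varepsilon_k=\|v_k\|/r_k$, $\Gamma_k=\|u_k\|$ and $\delta_k=u_k-u_{k-1}$. By (2.1), (5.2) and (5.3),
$$\varepsilon_k\le\bar\varepsilon,\qquad r_k=\sqrt{\Gamma_k}\,\big(1+O(\tau\varepsilon_k)\big).\tag{5.4}$$

Note that $y_k-y_{k-1}=s_k-v_k+v_{k-1}$. So the inequality $\langle\delta_k,y_k-y_{k-1}\rangle\ge0$ implies
$$\langle\delta_k,u_k\rangle\le r_k\|\delta_k\|\big(\|v_k\|+\|v_{k-1}\|\big).$$
Since $2\langle\delta_k,u_k\rangle=\Gamma_k^2-\Gamma_{k-1}^2+\|\delta_k\|^2$, we obtain
$$\Gamma_k^2+\tfrac12\|\delta_k\|^2\le\Gamma_{k-1}^2+2r_k^2\big(\|v_k\|+\|v_{k-1}\|\big)^2.\tag{5.5}$$
Together with (5.4), this gives
$$\Gamma_k\le(1+C\bar\varepsilon^2)\,\Gamma_{k-1}.\tag{5.6}$$

The next lemma shows that these small increases do not accumulate.

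**Lemma 5.** *Suppose that $\Gamma_k\ge(1-\kappa)\Gamma_a$ for $a\le k\le b$. Then $\Gamma_k\le(1+\kappa/2)\Gamma_a$ for these $k$, and*
$$E\stackrel{\rm def}=\sum_{k=a}^b\varepsilon_k^2\lesssim m^{5/2}\kappa .$$

**Proof.** The substitution $x\to\sqrt{\Gamma_a}\,x$, $\mathcal A\to\mathcal A/\Gamma_a$ preserves $L$, $M$ and all $\varepsilon_k$. So we may take $\Gamma_a=1$. If $b<a+m$, both claims follow from (5.4) and (5.6), since $m\bar\varepsilon^2=m^{-6}$. Let $b\ge a+m$.

In Steps 1–3 we assume in addition that $\Gamma_k\le1+\kappa$ on $[a,b]$. Then $r_k\in[\frac12,2]$.

*Step 1: variation of the residuals.* Put $t_i=\|\delta_i\|^2+|\Gamma_i^2-\Gamma_{i-1}^2|$. By (5.5),
$$t_i\le C\big(\varepsilon_i^2+\varepsilon_{i-1}^2\big)+3\big(\Gamma_{i-1}^2-\Gamma_i^2\big).$$
For $a+m\le k\le b$, define the window $W_k=\{k-m+1,\dots,k\}$ and $T_k=\sum_{i\in W_k}t_i$. Below, sums over $k$ are taken over this range. Telescoping, and using that each index belongs to at most $m$ windows, we get
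$$T_k\lesssim\kappa,\qquad\sum_kT_k\lesssim m(\kappa+E).\tag{5.7}$$

*Step 2: monotonicity along long chords.* Put $U_k=\sum_{i=k-m+1}^ku_i$ and
$$c_k=y_k-y_{k-m},\qquad D_k=\langle V(y_k)-V(y_{k-m}),c_k\rangle\ge0 .$$
We have $c_k=\sum_{i\in W_k}s_i-v_k+v_{k-m}$. By (5.2), $r_kc_k=-U_k+\xi_k$, where
$$\xi_k=\sum_{i\in W_k}\Big(1-\frac{r_k}{r_i}\Big)u_i+r_k\Big(\tau\sum_{i\in W_k}v_i-v_k+v_{k-m}\Big).$$
By (5.4), $|r_i-r_k|\lesssim T_k+\tau(\varepsilon_i+\varepsilon_k)$ for $i\in W_k$. Since $m\tau\le1$,
$$\|\xi_k\|\lesssim mT_k+\tau\sum_{i\in W_k}\varepsilon_i+\varepsilon_k+\varepsilon_{k-m}.$$
Hence (5.7) gives $\sum_k\|\xi_k\|^2\lesssim m^3\kappa(\kappa+E)+E\lesssim\kappa+E$.

Now $U_k-U_{k-1}=u_k-u_{k-m}$, and $\partial\psi$ is monotone. Therefore
$$r_kD_k\le\langle U_k-U_{k-1},-U_k+\xi_k\rangle\le\tfrac12\big(\|U_{k-1}\|^2-\|U_k\|^2+\|\xi_k\|^2\big).$$
Summing up, we obtain
$$0\le\sum_kD_k\le X+C(\kappa+E),\qquad X\stackrel{\rm def}=\|U_{a+m-1}\|^2-\|U_b\|^2.\tag{5.8}$$

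*Step 3: the chords control the errors.* Fix $k$, and divide the chord into $m$ equal pieces. That is, let $h=c_k/m$ and $w_i=y_{k-m}+(i-k+m-1)h$ for $i\in W_k$. Then
$$\sum_{i\in W_k}\Delta(w_i,h)=D_k/m .$$
Put $\sigma_k=\sum_{i\in W_k}\|\delta_i\|+\sum_{i=k-m}^k\varepsilon_i$. By (5.7) and the Cauchy–Schwarz inequality,
$$\sigma_k\lesssim1/m,\qquad\sum_k\sigma_k^2\lesssim m^2(\kappa+E).$$

By (5.2) and (5.4), any two steps $s_i$ with $i\in W_k$ differ by $O(\sigma_k)$. Hence
$$\|s_i-h\|\lesssim\sigma_k,\qquad\|x_i-w_i\|\lesssim m\sigma_k\lesssim1 .$$
So (2.2) gives $\|e_i-e(w_i,h)\|\lesssim Lm\sigma_k$.

Let $Q_i=\langle DV(w_i)v_i,v_i\rangle+L\|h\|\,\|v_i\|^2$. The segment $[y_i,x_{i+1}]$ lies within distance $O(1)$ of $w_i$, and $L/\tau\le\bar\varepsilon$. Thus (5.3) and Lemma 2 yield
$$Q_i+\tfrac\tau4\|v_i\|^2\le\langle e_i,v_i\rangle\le10\sqrt{\Delta(w_i,h)\,Q_i}+CLm\sigma_k\|v_i\| .$$
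Since $10\sqrt{\Delta Q_i}\le25\Delta+Q_i$, it follows that
$$\tau\varepsilon_i^2\lesssim\Delta(w_i,h)+(Lm\sigma_k)^2/\tau .$$

Sum this over $i\in W_k$ and over $k$. All but at most $2m$ indices of $[a,b]$ belong to exactly $m$ windows. Dividing by $\tau m$, we get
$$E\lesssim\frac1{\tau m^2}\sum_kD_k+m^4\bar\varepsilon^2(\kappa+E)+m\bar\varepsilon^2 .$$
Here $\tau m^2=\sqrt m$ and $m^4\bar\varepsilon^2=m^{-3}$. Substitute (5.8) and move the terms containing $E$ to the left. For large $m$, this gives
$$E\lesssim m^{-1/2}\max\{X,0\}+\kappa.\tag{5.9}$$

*Step 4: conclusion.* By (5.6) and the identity for the variance of the vectors $u_i$,
$$\frac{\|U_{a+m-1}\|^2}{m^2}\le1+Cm\bar\varepsilon^2,\qquad\frac{\|U_b\|^2}{m^2}\ge\min_{i\in W_b}\Gamma_i^2-m\sum_{i\in W_b}\|\delta_i\|^2.\tag{5.10}$$

Suppose that the first claim of the lemma fails. Replace $b$ by the first index with $\Gamma_b>1+\kappa/2$. By (5.6), $b\ge a+m$ and $\Gamma_b\le1+\kappa$, so Steps 1–3 apply. Moreover,
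$$\Gamma_b(1-Cm\bar\varepsilon^2)\le\Gamma_i\le\Gamma_b,\qquad b-m\le i\le b.$$
Then (5.5) gives $\sum_{i\in W_b}\|\delta_i\|^2\lesssim m\bar\varepsilon^2$. Since $m^2\bar\varepsilon^2=\kappa/m^2$, relations (5.10) imply $X\le-m^2\kappa/2$. But then $E\lesssim\kappa$ by (5.9), and $X\ge-C\kappa$ by (5.8). This is impossible for large $m$.

Thus the first claim holds, and Steps 1–3 apply to the original interval. By (5.7) and (5.10), $X\lesssim m^3\kappa$. The second claim now follows from (5.9). □

**Proof of Theorem 3.** Split the indices into consecutive phases, the first of which starts at $0$. A phase starting at $a$ ends just before the first index $k$ with $\Gamma_k<(1-\kappa)\Gamma_a$.

Let $K$ belong to phase number $\ell\ge0$. By Lemma 5,
$$\Gamma_K\le2(1-\kappa)^\ell\,\Gamma_0,\qquad\Gamma_K\le2\Gamma_k\quad(k\le K).$$
In particular, $\ell\kappa\le\ln(2\Gamma_0/\Gamma_K)$. Each phase contributes $O(\tau^2m^{5/2}\kappa)=O(\kappa/\sqrt m)$ to the sum of $\tau^2\varepsilon_k^2$. Hence
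$$8\tau^2\sum_{k\le K}\varepsilon_k^2\le\eta_0\Big(1+\ln\frac{2\Gamma_0}{\Gamma_K}\Big),\qquad\eta_0=\frac C{\sqrt m}\le1.\tag{5.11}$$

Let $d_k=\|x_k-x^*\|$. The inequality $\langle u_k,y_k-x^*\rangle\ge0$ and (5.2) give
$$\langle s_k,x_{k+1}-x^*\rangle\le\varepsilon_kr_k^2+\tau\varepsilon_kr_kd_{k+1}.$$
Since $d_{k+1}^2=d_k^2-r_k^2+2\langle s_k,x_{k+1}-x^*\rangle$ and $\varepsilon_k\le\frac18$, we obtain
$$(1-4\tau^2\varepsilon_k^2)\,d_{k+1}^2\le d_k^2-\tfrac12r_k^2.\tag{5.12}$$
In particular, $\Gamma_0\lesssim r_0^2\le2d_0^2$.

Multiply (5.12) by $\prod_{i<k}(1-4\tau^2\varepsilon_i^2)$ and sum over $k\le K$. By (5.11),
$$(K+1)\Gamma_K\lesssim\sum_{k\le K}r_k^2\le2d_0^2\exp\Big(8\tau^2\sum_{k\le K}\varepsilon_k^2\Big)\lesssim d_0^2\Big(\frac{d_0^2}{\Gamma_K}\Big)^{\eta_0}.$$
Therefore $\Gamma_K\lesssim d_0^2(K+1)^{-1/(1+\eta_0)}$. It remains to note that $\|g_{K+1}\|\lesssim\Gamma_K$, that $\frac1{1+\eta_0}\ge1-\eta_0$, and that $\eta_0\lesssim L^{1/10}$. □

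## 6. Cycles for general monotone operators

The proof of Theorem 3 uses the saddle structure only through Lemma 2. We now show that monotonicity alone is not enough.

**Theorem 4.** *For any integer $p\ge1$ and any $M,L>0$, there is a strongly monotone operator $V\in C^\infty(\mathbb R^2,\mathbb R^2)$ with $V(0)=0$ and $L$-Lipschitz $D^pV$ such that method (1.2), with $\psi=0$ and $x_0=(1,0)$, runs periodically through the vertices of a regular polygon inscribed in the unit circle.*

**Proof.** Decreasing $L$, we may assume that $M\ge L/p!$. Then the step (1.2) is unique for a strongly monotone $V$.

Let $N$ be a large integer and $\epsilon=2\pi/N$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $N\to\infty$ with $p$ fixed. Put
$$q=\epsilon^{1/10},\qquad w=q^{19},\qquad h=q^{16},\qquad\beta=q^2w^p,\qquad\mu=10\beta w/\epsilon .$$
Fix a smooth function $\zeta:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $(\rho,\varphi)$ be the polar coordinates of $x$, and let $x^\perp$ be the rotation of $x$ by $\pi/2$.

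Define $U(x)=\mu x+U_1(x)+U_2(x)+U_3(x)$, where
$$U_1=a(\rho)\frac x\rho,\qquad U_2=\zeta(4\rho-4)\,b(\varphi)\,x^\perp,\qquad U_3=c(\rho,\varphi)\,x .$$
Here $a(\rho)=h^p\int_{-\infty}^\rho\zeta\big(\frac{t-1}h\big)dt$. The functions $b$ and $c$ are $\epsilon$-periodic in $\varphi$, and for $|\varphi|\le\epsilon/2$ they are given by
$$b(0)=0,\qquad b'(\varphi)=\beta\zeta\Big(\frac\varphi{2w}\Big)-\bar\beta,\qquad c=-w\varphi^p\,\zeta\Big(\frac{\rho-1}w\Big)\zeta\Big(\frac\varphi w\Big).$$
The constant $\bar\beta\in[0,8\beta w/\epsilon]$ is chosen so that $b'$ has zero mean. The term $U_3$ distorts the Taylor model at the vertices, while $U_1$ and $U_2$ preserve monotonicity.

*Smoothness.* The operators $U_i$ vanish for $\rho\le\frac12$, and $U_2,U_3$ have compact support. For $0\le j\le p+1$, the derivatives of order $j$ of $a$, $b$ and $c$ are $O(h^{p+1-j})$, $O(\beta w^{1-j})$ and $O(w^{p+1-j})$, respectively. Thus $U\in C^\infty$ and $\|D^{p+1}U\|=O(1)$.

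*Monotonicity.* Let $\xi$ be a unit vector with radial and angular components $\xi_\rho$ and $\xi_\varphi$. Then
$$\begin{aligned}
\langle DU_1\xi,\xi\rangle&=a'\xi_\rho^2+(a/\rho)\,\xi_\varphi^2\ge a'\xi_\rho^2,\\
\langle DU_2\xi,\xi\rangle&=\zeta(4\rho-4)\,b'\xi_\varphi^2+O(\beta w),\\
\langle DU_3\xi,\xi\rangle&=c+\rho\,\xi_\rho\langle\nabla c,\xi\rangle\ge-O(w^{p+1})-O(w^p)\big(\xi_\rho^2+|\xi_\rho\xi_\varphi|\big).
\end{aligned}$$
The last line vanishes outside the support of $c$. On this support, $a'=h^p$ and $\zeta(4\rho-4)\,b'=\beta-\bar\beta$. Since $h^p\ge q^{-3}w^p$ and $h^p\beta\ge q^{-1}w^{2p}$, the form $h^p\xi_\rho^2+\beta\xi_\varphi^2$ absorbs the last term for large $N$.

The remaining negative terms are at most $\bar\beta+O(\beta w+w^{p+1})\le(0.8+o(1))\mu$. Hence $U$ is strongly monotone with constant $\mu/10$.

*The Taylor model.* Let $x_1=(\cos\epsilon,\sin\epsilon)$, $s=x_1-x_0$ and $r=\|s\|$. In a neighborhood of $x_0$,
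$$U_1=\big(a(1)+h^p(\rho-1)\big)\frac x\rho,\qquad U_2=(\beta-\bar\beta)\varphi x^\perp,\qquad U_3=-w\varphi^px .$$
The first coordinate of $s$ is $O(\epsilon^2)$. So the Taylor polynomials of degree $p$ of these three operators at $x_0$, evaluated at $x_1$, are respectively
$$O(h^{p+1}+h^p\epsilon^2),\qquad O(\beta\epsilon),\qquad-w(\sin\epsilon)^px_0 .$$
The ratios of $h^{p+1}$, $h^p\epsilon^2$, $\beta\epsilon$ and $\mu$ to $w\epsilon^p$ are $q^{6p-3}$, $q^{6p+1}$, $q^{9p-7}$ and $10q^{9p-8}$. All of them tend to zero. Therefore
$$\langle\mathcal T^U_{x_0,p}(x_1),x_1\rangle=-w\epsilon^p\,(1+o(1)).\tag{6.1}$$

*Closing the cycle.* Take $V(x)=\nu U(x)+\alpha x^\perp$. The point $x_1$ is the result of step (1.2) from $x_0$ if
$$\nu\,\mathcal T^U_{x_0,p}(x_1)+\alpha x_1^\perp+Mr^ps=0.\tag{6.2}$$
We have $\langle s,x_1\rangle=r^2/2$. By (6.1), the component of (6.2) along $x_1$ holds for a positive
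$$\nu=(1+o(1))\frac{M\epsilon^2}{2w}=O(Mq).$$
The component along $x_1^\perp$ then determines $\alpha$.

The term $\alpha x^\perp$ affects neither monotonicity nor the derivatives of order $p+1$. Thus $V$ is strongly monotone, and $\|D^{p+1}V\|=O(Mq)\le L$ for large $N$. Finally, $V$ commutes with the rotation by $\epsilon$. Hence $x_k=(\cos k\epsilon,\sin k\epsilon)$ for all $k$. □

## 7. Conclusion

For the Gradient Method, a correction becomes necessary as soon as we pass from minimization to saddle-point problems. For the regularized Newton Method, it becomes necessary only when we pass from saddle-point problems to general monotone operators. We compare these findings with earlier work.

- **Hot start.** The bounds in [4, 11, 14, 16] for non-accelerated methods involve the size of a level set. With a correction step, Nesterov [15] obtained a hot-start rate $O(k^{-3/2})$ for second-order minimization. Corollary 1 gives $O(k^{-2})$ without a correction, together with a last-iterate gradient bound and convergence of the points. By (4.7), the Newton steps are proximal steps whose errors are eventually summable in the sense of Rockafellar [18], or else they never increase the distance to the solution.

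- **Saddle points.** The closest result we know is due to Huang, Zhang and Zhang [6]. They combine a cubically regularized step with a step-size rule under strong convexity-concavity, and use a continuation scheme in the convex-concave case. Theorem 3 needs none of these ingredients. Its last-iterate exponent approaches the best-iterate exponent of the corrected methods [10, 13, 15]. The use of monotonicity between distant iterates in Lemma 5 is in the spirit of the multipliers of Zames and Falb [20].

- **Cycles.** It is known that proximal steps with arbitrary relative errors need a correction [19]. In Theorem 4, the errors come from the exact Taylor model of one fixed smooth operator.

- **Faster methods.** Our results concern the Basic Method and do not improve the oracle complexity of the problem classes. Accelerated second-order schemes reach the exponent $7/2$ for minimization [2, 12]. Following [3], the exponent $5/2$ was established for variational inequalities [8, 21, 22].

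Some restrictions remain. The positive results assume convexity, or convexity-concavity, on the whole space. Theorem 1 requires $M\ge4L$, while the classical level-set analysis needs only $M\ge L/2$. We have not optimized the constants in Theorem 3. We do not know whether its loss $\eta$, or the logarithm in Theorem 2 for $p\ge2$, can be removed.
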